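\documentclass[a4paper,11pt]{article}

\usepackage[top=3.2cm, bottom=3cm, left=3.2cm, right=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Sym}{S}
\newcommand{\identity}{\mathrm{id}}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Seg}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}[theorem]{Open Problem}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example*}{Example}

\title{Short superpatterns by signed Burge transpose}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
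\maketitle

\begin{abstract}
  A $k$-superpattern is a permutation that contains every permutation of
  length $k$. We show that there are $k$-superpatterns of length
  $(843/2744+o(1))k^2$, which is less than $0.3073k^2$ for large
  $k$. The best published constant is $1/2$, which Eriksson, Eriksson,
  Linusson and W\"astlund conjectured to be optimal, and Hunter has
  announced the constant $15/32$. Our superpatterns are obtained from
  words by a signed version of the Burge transpose. This operation lets
  us replace a permutation by a word with about half as many distinct
  letters. The length is then reduced further by letting different
  letters occur with different frequencies.\smallskip

  \noindent \textit{Keywords:} superpattern, universal permutation,
  Burge transpose, Cayley permutation, pattern containment.
\end{abstract}

\section{Introduction}

In 1999 Arratia~\cite{Ar} asked for the least length, $L_k$, of a
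permutation that contains all $k!$ permutations of length $k$ as
patterns. Such a permutation is called a \emph{$k$-superpattern}. He
observed that
$$
\bigl(e^{-2}-o(1)\bigr)k^2 \,\le\, L_k \,\le\, k^2
$$
and conjectured that the lower bound is asymptotically correct. Chroman,
Kwan and Singhal~\cite{CKS} disproved this by raising the constant to
$1.000076/e^2$. In the other direction, Eriksson, Eriksson, Linusson and
W\"astlund~\cite{EELW} lowered the upper bound to $(2/3+o(1))k^2$ and
conjectured that $L_k\sim k^2/2$. Miller~\cite{Mi} then proved that
$L_k\le k(k+1)/2$, and Engen and Vatter~\cite{EV} refined this to
$\lceil (k^2+1)/2\rceil$. Miller's superpattern comes from a word on
$k+1$ letters. Hunter~\cite{Hu} showed that the constant $1/2$ cannot be
improved by words on $(1+o(1))k$ letters that contain every permutation
of length $k$. In the same paper he announced the bound
$L_k\le\frac{15}{32}k^2+O(k)$ for permutations; we are not aware of a
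published proof. For the related problem of containment in random
permutations see He and Kwan~\cite{HK} and the recent work of
Altschuler, Dubroff and Tikhomirov~\cite{ADT}.

The purpose of this paper is to prove the following bound, which refutes
the conjecture of Eriksson et~al.\ and is well below Hunter's:
\textit{As $k\to\infty$ we have
$$
L_k\le\Bigl(\frac{843}{2744}+o(1)\Bigr)k^2,
\quad\text{where}\quad \frac{843}{2744}=0.30721\ldots
$$}%
We do not determine the asymptotics of $L_k$, which remain open.

We phrase our construction in terms of the transport of patterns of Cerbai and
Claesson~\cite{CC}. Their Burge transpose maps a word $x$ to a
permutation $\gamma(x)$, and $\gamma(x)$ contains $\sigma$ as soon as
$x$ contains any one word from a set called the Fishburn basis of
$\sigma$. A word in this set may use a single letter for a whole
descending run of $\sigma$. Cerbai and Claesson use this fact to study
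avoidance, where all the words of the basis must be excluded. We use it
for containment, where we are free to choose the cheapest one.

The necessary background is given in Section~\ref{sec:prelim}. In
Section~\ref{sec:burge} we give each letter a sign, so that some letters
stand for ascending runs and others for descending runs, and we prove a
transport lemma for the resulting signed transpose. It reduces our
problem to constructing one word, the \emph{host}, that contains a
suitable encoding of every $\sigma\in\Sym_k$ as a subword.

The host is a concatenation of about $3k/4$ columns, each of which lists
some of the letters in a fixed order. About $k/2$ of the letters are
ordinary; the remaining ones are spare and are seldom used. The ordinary
letters do not all occur equally often, for the following reason. Where
ascents and descents of $\sigma$ are balanced, we need all the ordinary
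letters but have columns left over. Where they are unbalanced, columns
are scarce, but we have letters left over and can choose to use only the
most frequent ones. In Section~\ref{sec:profile} we find a distribution
of frequencies that serves in all these cases. Its mean is $281/343$,
and our constant is the product
$$
\frac34\cdot\frac12\cdot\frac{281}{343}=\frac{843}{2744}.
$$

In Section~\ref{sec:host} we construct the host from random segments,
and in Section~\ref{sec:embedding} we bound the expected number of
columns needed by a single permutation. In Section~\ref{sec:theorem} we
show that one fixed host works for all permutations, provided that each
of them may shift its letters by a small amount. We close, in
Section~\ref{sec:future}, with two open problems.

Several ingredients have precedents. Placing a whole run in one line of
a tilted grid is the idea by which Eriksson et~al.~\cite{EELW} fit
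\emph{almost all} patterns into a permutation of length
$(1/4+o(1))k^2$; the cells of our host are small tilted grids of this
kind. The order in which a column lists its cells, and the averaging
over shifts, are modelled on Miller's zigzag construction~\cite{Mi}.
Trying many shifted embeddings is also central in~\cite{HK}.
Lemma~\ref{lem:regular} is a standard energy argument, close to those of
Axenovich, Person and Puzynina~\cite{APP} and Drucker~\cite{Dr}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and patterns}

Let $[n]=\{1,\dots,n\}$ and let $\Sym_n$ be the set of permutations of
$[n]$. A \emph{word} is a finite sequence $x=x(1)\cdots x(n)$ of
positive integers, called \emph{letters}. It is a \emph{Cayley
permutation} if its set of letters is $[m]$ for some $m$. A
\emph{subword} of $x$ is a word $x(i_1)\cdots x(i_k)$ with
$i_1<\cdots<i_k$. A permutation $\pi$ \emph{contains} $\sigma\in\Sym_k$,
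written $\sigma\le\pi$, if some subword of $\pi$ is order isomorphic to
$\sigma$. Every permutation of length $k$ is contained in one of length
$k+1$, so $L_k\le L_{k+1}$.

It will be convenient to cut sets of indices at real points. We
therefore identify a real interval $(\alpha,\beta]$ with the set of
integers it contains, but its \emph{length} always means $\beta-\alpha$.

\subsection{Concentration}

We use two standard inequalities, both of which can be found
in~\cite{McD}. \emph{Azuma's inequality} says that if $Z_1,\dots,Z_n$
are martingale differences with $|Z_i|\le c$, then
$$
\PP(Z_1+\cdots+Z_n\ge\lambda)\le\exp\bigl(-\lambda^2/(2nc^2)\bigr)
\quad\text{for }\lambda>0.
$$
\emph{McDiarmid's inequality} says that if $F$ is a function of $n$
independent random variables, and changing any one of them changes $F$
by at most $c$, then
$$
\PP(F\ge\EE F+\lambda)\le\exp\bigl(-2\lambda^2/(nc^2)\bigr)
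\quad\text{for }\lambda>0.
$$

\section{The signed Burge transpose}\label{sec:burge}

To compute the Burge transpose~\cite{CC} of a biword, exchange its two
rows and sort the columns by increasing top entry, with ties resolved by
decreasing bottom entry. For a word $x$ this defines a permutation
$\gamma(x)$ by
$$
\binom{\identity}{x}^{\!T}=\binom{\sort(x)}{\gamma(x)}.
$$
That is, $\gamma(x)$ lists the positions of the smallest letter of $x$
in decreasing order, then those of the next letter, and so on. We shall
let the rule for ties depend on the letter.

Let $s$ be a map that gives each letter a \emph{sign}, $+$ or $-$.
Define the permutation $\gamma_s(x)$ in the same way as $\gamma(x)$,
except that the positions of a positive letter are listed in increasing
order. Note that $\gamma_s(x)$ has the same length as $x$.

\begin{defin}\label{def:labeling}
  An \emph{$s$-labeling} of $\sigma\in\Sym_k$ is a weakly increasing
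  word $u$ of length $k$ such that, whenever $u(j)=u(j+1)$, we have
  $\sigma(j)<\sigma(j+1)$ if this letter is positive and
  $\sigma(j)>\sigma(j+1)$ if it is negative. The corresponding
  \emph{transposed word} is $y=u\circ\sigma^{-1}$; equivalently,
  $$
  \binom{u}{\sigma}^{\!T}=\binom{\identity}{y}.
  $$
\end{defin}

If all letters are negative, then $\gamma_s=\gamma$, and the transposed
words that are Cayley permutations form the Fishburn basis of $\sigma$.
The next lemma is the signed form of one direction of the transport
theorem in~\cite{CC}.

\begin{lemma}[The transport lemma]\label{lem:transport}
  Let $u$ be an $s$-labeling of $\sigma$. If the transposed word
  $y=u\circ\sigma^{-1}$ is a subword of $x$, then
  $\sigma\le\gamma_s(x)$.
\end{lemma}
\begin{proof}
  Let $n_1<\cdots<n_k$ satisfy $x(n_i)=y(i)$, so that
  $x(n_{\sigma(j)})=u(j)$. We claim that $n_{\sigma(j)}$ precedes
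  $n_{\sigma(j+1)}$ in $\gamma_s(x)$. This is clear if $u(j)<u(j+1)$. If
  $u(j)=u(j+1)$ is positive, then $n_{\sigma(j)}<n_{\sigma(j+1)}$, and
  the positions of this letter are listed in increasing order. The
  negative case is symmetric. Thus $n_{\sigma(1)}\cdots n_{\sigma(k)}$
  is a subword of $\gamma_s(x)$, and it is order isomorphic to $\sigma$.
\end{proof}

\begin{example*}
  Let the letters $1$, $2$ and $3$ have signs $+$, $-$ and $+$. Then
  $u=1112233$ is an $s$-labeling of $\sigma=2465137$, and
  $$
  \binom{1\,1\,1\,2\,2\,3\,3}{2\,4\,6\,5\,1\,3\,7}^{\!T}=
  \binom{1\,2\,3\,4\,5\,6\,7}{2\,1\,3\,1\,2\,1\,3}.
  $$
  The word $y=2131213$ occurs in $x=213\,213\,213$ in positions
  $1,2,3,5,7,8,9$. These entries form the subword $2587139$ of
  $\gamma_s(x)=258741369$, which is an occurrence of $\sigma$.
\end{example*}

\begin{remark}\label{rem:spare}
  No choice of signs lets us label every $\sigma\in\Sym_k$ with the
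  first $k-1$ letters. Indeed, if $\sigma(j)>\sigma(j+1)$ precisely when
  the letter $j$ is positive, then $u(j)\ge j$ for all $j$, by
  induction. Our host will therefore have about $k$ spare letters in
  addition to its $k/2$ ordinary ones. The spare letters occur so rarely
  that they add almost nothing to its length.
\end{remark}

\section{Regular intervals and letter frequencies}\label{sec:profile}

From now on, fix an integer $P\ge2$ and let
$$
\eps=1/P,\qquad \Lambda=4P^3,\qquad J=4P^7,\qquad B=\Lambda^J.
$$
Fix also a multiple $K$ of $B$ that is large enough for
\begin{equation}\label{eq:K}
  P+P^2K^2\exp\bigl(-K/(2P^4)\bigr)\le\eps K .
\end{equation}
None of these constants depends on $k$. We assume that $k$ is a multiple
of $K$, and we put $m=k/B$.

\subsection{Regular intervals}

Let $\sigma\in\Sym_k$. Put $D(j)=1$ if $j<k$ and
$\sigma(j)>\sigma(j+1)$, and put $D(j)=0$ otherwise. The \emph{descent
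density} of a set of indices is the average of $D$ over that set. For
$0\le\tau\le J$, a \emph{$\tau$-interval} is a subset of $[k]$ of the
form $(n\Lambda^\tau,(n+1)\Lambda^\tau]$, with $n$ an integer. The $m$
intervals obtained for $\tau=J$ are called \emph{blocks}.

\begin{defin}
  A $(\tau+1)$-interval with descent density $v$ is \emph{regular} if
  each of the $\Lambda$ $\tau$-intervals inside it has descent density
  between $v-\eps$ and $v+\eps$.
\end{defin}

\begin{lemma}\label{lem:regular}
  Let $R_\tau$ be the number of indices that lie in an irregular
  $(\tau+1)$-interval. Then
  $$
  \frac1J\sum_{\tau=0}^{J-1}R_\tau\le\eps^2k.
  $$
\end{lemma}
\begin{proof}
  Let $f_\tau(j)$ be the descent density of the $\tau$-interval
  containing $j$, and view $f_\tau$ as a vector in $\mathbb{R}^k$. Since
  $f_{\tau+1}$ is an orthogonal projection of $f_\tau$,
  $$
  \sum_{\tau=0}^{J-1}\|f_\tau-f_{\tau+1}\|^2=\|f_0\|^2-\|f_J\|^2\le k.
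  $$
  An irregular $(\tau+1)$-interval has $\Lambda^{\tau+1}$ indices and
  contributes at least $\eps^2\Lambda^\tau$ to
  $\|f_\tau-f_{\tau+1}\|^2$. Hence
  $\sum_\tau R_\tau\le\Lambda k/\eps^2=4P^5k=J\eps^2k$.
\end{proof}

\subsection{The frequency profile}

Define $\varphi:[0,1]\to[0,1]$ by
$$
\varphi(a)=
\begin{cases}
  4a-\dfrac{a}{1-a} & \text{if } 0\le a\le 1/2,\\[1ex]
  1 & \text{if } 1/2\le a\le 1.
\end{cases}
$$
On $[0,1/2]$ the derivative $\varphi'(a)=4-(1-a)^{-2}$ decreases from
$3$ to $0$. Directly from the definition,
\begin{equation}\label{eq:shares}
  \frac{\varphi(a)}{4a}+\frac{\varphi(1-a)}{4(1-a)}=1
  \quad\text{for } 0<a<1.
\end{equation}
Informally, in a region of descent density $a$ we will use a fraction
$\varphi(a)$ of the positive letters and a fraction $\varphi(1-a)$ of
the negative letters. The two terms of~\eqref{eq:shares} are the
fractions of the entries of $\sigma$ that these letters label.

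We have $\varphi(3/10)=27/35$ and $\varphi'(3/10)=96/49$. Define a
continuous function $p$ on $[0,1]$ by
$$
p\bigl(\varphi(a)\bigr)=\frac{3}{\varphi'(a)}
\quad\text{for } 0\le a\le\frac3{10},
\qquad
p(t)=\frac{49}{32}\quad\text{for }\frac{27}{35}\le t\le 1,
$$
and let $G(t)=\int_0^tp$. The function $p$ is weakly increasing, with
$p(0)=1$ and $p(1)<2$. It will give the approximate average distance, in
columns, between consecutive occurrences of a letter.

\begin{lemma}\label{lem:profile}
  The following hold.
  \begin{enumerate}
  \item $G(\varphi(a))\le 3a$ for each $a\in[0,1]$.
  \item $G(t)\le 5t/4$ for each $t\in[0,1]$.
  \item $\int_0^1 dt/p(t)=281/343$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The derivative of $G(\varphi(a))$ is $p(\varphi(a))\varphi'(a)$. It
  equals $3$ for $a\le3/10$. It is at most $3$ for $a\ge 3/10$, where
  $p(\varphi(a))$ is constant and $\varphi'$ is weakly decreasing. This
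  proves the first item and also shows that
  $$
  G(1)=\frac{9}{10}+\frac{8}{35}\cdot\frac{49}{32}=\frac54.
  $$
  The second item follows because $G$ is convex and $G(0)=0$. Finally,
  $$
  \int_0^{3/10}\varphi'(a)^2\,da
  =\frac{24}{5}-\frac{24}{7}+\frac13\Bigl(\frac{1000}{343}-1\Bigr)
  =\frac{3447}{1715},
  $$
  and the substitution $t=\varphi(a)$ gives
  \[
  \int_0^1\frac{dt}{p(t)}
  =\frac13\cdot\frac{3447}{1715}+\frac{8}{35}\cdot\frac{32}{49}
  =\frac{281}{343}.\qedhere
  \]
\end{proof}

\section{The host word}\label{sec:host}

\subsection{Segments}

The alphabet of the host is divided into intervals called
\emph{segments}, and each segment will be used to label one block. A
segment has a \emph{scale} $\tau\in\{0,\dots,J-1\}$. Writing
$\ell=\Lambda^\tau$, it is subdivided as follows, always from smaller to
larger letters.
\begin{itemize}
\item The segment consists of $B/(\Lambda\ell)$ \emph{panels}.
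\item A panel consists of $P+1$ \emph{groups} followed by one
  \emph{spare cell}.
\item A group consists of $P$ positive \emph{ordinary cells} followed by
  $P$ negative ones. Each has $(P+6)\ell$ letters. For $n\in[P]$, the
  $n$th cell of either sign has \emph{spacing} $p((n-1)/P)$.
\item A spare cell is positive, has $\Lambda\ell$ letters, and has
  spacing $P$.
\end{itemize}
Every letter has the sign of its cell. We write $p_c$ for the spacing of
the cell $c$.

A segment carries two further pieces of data. One is a \emph{bit}, $0$
or $1$. The other is a set $X_c\subseteq\ZZ$ for each cell $c$, which
tells us in which columns the letters of $c$ occur. Each $X_c$ is a
union of residue classes modulo $PK$ and contains all multiples of $P$.

\begin{defin}\label{def:random}
  A \emph{random segment} is generated as follows. Its scale and its bit
  are uniform and independent. For a spare cell, $X_c=P\ZZ$. For an
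  ordinary cell $c$, each residue class modulo $PK$ that does not
  consist of multiples of $P$ is included in $X_c$ with probability
  $1/p_c$, all these choices being independent.
\end{defin}

Let $\Seg$ be the set of outcomes that have positive probability. It is
finite and does not depend on $k$. For $e\in\Seg$, let $N(e)$ be the
number of pairs $(a,t)$ such that $a$ is a letter of $e$, $t\in[PK]$,
and $t\in X_c$ for the cell $c$ containing $a$.

\begin{lemma}\label{lem:size}
  For a random segment $e$ we have $\EE N(e)\le PKB\rho$, where
  $$
  \rho=\frac12(1+\eps)(1+6\eps)\Bigl(\frac{281}{343}+2\eps\Bigr)+\eps.
  $$
\end{lemma}
\begin{proof}
  Condition on the scale. A panel has
  $$
  2P(P+1)(P+6)\ell=\tfrac12(1+\eps)(1+6\eps)\Lambda\ell
  $$
  ordinary letters. A letter of the ordinary cell $c$ contributes at
  most $PK(1/p_c+\eps)$ to $N(e)$ in expectation. Since $1/p$ is weakly
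  decreasing and takes values in $[0,1]$, Lemma~\ref{lem:profile} shows
  that the average of $1/p_c$ over the ordinary letters is at most
  $281/343+\eps$. Each of the $\Lambda\ell$ spare letters of the panel
  contributes $PK\eps$. It remains to sum over the $B/(\Lambda\ell)$
  panels.
\end{proof}

\subsection{Columns}

Let $e_1,e_2,\dots$ be a finite sequence in $\Seg$. Give these segments
consecutive intervals of letters, starting from $1$, and let $s$ be the
resulting assignment of signs. We define a linear order $\prec$ on the
letters.

First we order the cells. We list the cells of all the segments with bit
$0$ in increasing order, and then the cells of all the segments with bit
$1$ in decreasing order. Next we replace each cell by its letters,
written in decreasing order if the cell is positive and in increasing
order if it is negative. Each cell is thus an interval of $\prec$.
Moreover, if the letters $a<a'$ lie in different cells, then
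\begin{equation}\label{eq:bit}
  a\prec a' \iff \text{the segment containing $a$ has bit $0$.}
\end{equation}

\begin{defin}\label{def:host}
  For $t\ge1$, \emph{column} $t$ is the word that lists, in the order
  $\prec$, the letters of all the cells $c$ with $t\in X_c$. The
  \emph{host word} $x_T$ is the concatenation of columns $1,2,\dots,T$.
\end{defin}

\section{Embedding a permutation}\label{sec:embedding}

In this section $\sigma\in\Sym_k$ is fixed and the host is built from
$m$ independent random segments. We construct an $s$-labeling of
$\sigma$ whose transposed word needs, on average, at most
$(3/4+5\eps)k$ columns.

\subsection{The labeling}\label{sec:labeling}

The $n$th block is labeled with letters from the $n$th segment. Suppose
that this segment has scale $\tau$, and let $\ell=\Lambda^\tau$. We call
the $(\tau+1)$-intervals in the block its \emph{parents}, and we match
them, in order, with the panels of the segment.
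Table~\ref{table:levels} summarizes the subdivisions that we are about
to use.

\begin{table}
$$
\begin{array}{l|l|l}
  \text{Indices of }\sigma & \text{Length} & \text{Letters of the host}\\
  \hline
  \text{block} & B & \text{segment}\\
  \text{parent} & \Lambda\ell=4P^3\ell & \text{panel}\\
  \text{round} & r=4P^2\ell & \text{group}\\
  \text{chunk of sign }\kappa & \text{at most } P\ell/a_\kappa
                     & \text{ordinary cell of sign }\kappa\\
  \text{monotone run} & & \text{letter}
\end{array}
$$
\caption{How a block is matched with a segment of scale $\tau$, where
  $\ell=\Lambda^\tau$.}\label{table:levels}
\end{table}

The indices of an irregular parent are labeled, in order, with the
$\Lambda\ell$ distinct letters of the spare cell of its panel.

Now consider a regular parent $(g,g+Pr]$, where $r=4P^2\ell$, and let
$v$ be its descent density. Put
$$
a_+=\frac{v+\eps}{1+2\eps}\quad\text{and}\quad
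a_-=\frac{1-v+\eps}{1+2\eps}=1-a_+.
$$
Choose an \emph{offset} $\theta$ uniformly from the real interval
$[0,r)$, independently for each parent and independently of the bits and
the sets $X_c$. The $P+1$ \emph{rounds}
$$
\bigl(g-\theta+nr,\;g-\theta+(n+1)r\bigr],\qquad n=0,1,\dots,P,
$$
cover the parent. We match them, in order, with the groups of the panel.

Split each round into a positive part followed by a negative part, where
the part of sign $\kappa$ has length $r\varphi(a_\kappa)/(4a_\kappa)$.
By~\eqref{eq:shares} these two lengths add up to $r$. Cut the part of
sign $\kappa$, from left to right, into \emph{chunks} of length
$P\ell/a_\kappa$, the last of which may be shorter. This gives
$\lceil P\varphi(a_\kappa)\rceil\le P$ chunks, and we match the $n$th of
them with the $n$th cell of sign $\kappa$ in the group.

Finally, discard the indices of a chunk that lie outside the parent.
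Split the remaining ones into maximal runs on which $\sigma$ is
increasing if the chunk is positive, and decreasing if it is negative.
Label these runs with successive letters of the matching cell.

\begin{lemma}\label{lem:fit}
  Every cell has enough letters for its chunk, and the resulting word
  $u$ is an $s$-labeling of $\sigma$.
\end{lemma}
\begin{proof}
  A positive chunk meets at most $P/a_++2$ of the $\tau$-intervals of
  its parent. By regularity, each of them has at most
  $(v+\eps)\ell=(1+2\eps)a_+\ell$ indices with $D(j)=1$. The number of
  increasing runs in the chunk is therefore at most
  $$
  1+(1+2\eps)P\ell+2(v+\eps)\ell\le(P+6)\ell.
  $$
  For a negative chunk we count the indices with $D(j)=0$ instead, and
  replace $v$ by $1-v$. All the matchings above preserve order, so $u$
  is weakly increasing. Two indices have the same label only if they lie
  in one run of the kind required by Definition~\ref{def:labeling}.
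\end{proof}

Write $c(j)$ for the cell containing $u(j)$. The next lemma is the
reason for our choice of the profile $p$.

\begin{lemma}\label{lem:spacing}
  Condition on the scales, and let $j$ lie in a regular parent. Then,
  for each sign $\kappa$,
  $$
  \EE\bigl[p_{c(j)}\,\mathbf{1}\{c(j)\text{ has sign }\kappa\}\bigr]\le\frac34,
  \qquad\text{and}\qquad
  \EE\bigl[p_{c(j)}\bigr]\le\frac54.
  $$
\end{lemma}
\begin{proof}
  Because of the offset, the position of $j$ within its round is
  uniform. Parametrize the part of sign $\kappa$ by
  $t\in(0,\varphi(a_\kappa)]$, where $t$ stands for the point at
  distance $tr/(4a_\kappa)$ from its left end. This point lies in the
  $n$th chunk when $(n-1)/P<t\le n/P$, and then its cell has spacing
  $p((n-1)/P)\le p(t)$. Hence
  $$
  \EE\bigl[p_{c(j)}\,\mathbf{1}\{c(j)\text{ has sign }\kappa\}\bigr]
  \le\frac{G(\varphi(a_\kappa))}{4a_\kappa}.
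  $$
  By the first item of Lemma~\ref{lem:profile}, the right-hand side is
  at most $3/4$. By the second item and~\eqref{eq:shares}, its sum over
  the two signs is at most $5/4$.
\end{proof}

\subsection{The weight of a step}

Let $y=u\circ\sigma^{-1}$ be the transposed word. For $i\in[k-1]$,
\emph{step} $i$ goes from $y(i)$ to $y(i+1)$. We call it \emph{positive}
if $\sigma^{-1}(i)<\sigma^{-1}(i+1)$ and \emph{negative} otherwise. The
sign of a step depends only on $\sigma$. Let
$$
\chi_i=
\begin{cases}
  0 & \text{if } y(i)\prec y(i+1),\\
  1 & \text{otherwise.}
\end{cases}
$$
Here $\prec$ is strict, so $\chi_i=1$ when $y(i)=y(i+1)$. Thus
$\chi_i=1$ means that step $i$ cannot be made within one column.

\begin{lemma}\label{lem:samecell}
  If $y(i)$ and $y(i+1)$ lie in the same cell, then $\chi_i=1$ if and
  only if that cell has the same sign as step $i$.
\end{lemma}
\begin{proof}
  Let $j=\sigma^{-1}(i)$ and $j'=\sigma^{-1}(i+1)$. Suppose that the
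  cell is positive, so that $\prec$ lists its letters in decreasing
  order. If $j<j'$, then $y(i)\le y(i+1)$ and $\chi_i=1$. If $j>j'$,
  then $y(i)\ge y(i+1)$. Equality would make $\sigma$ increasing from
  $j'$ to $j$, which is impossible because $\sigma(j')>\sigma(j)$. So
  $y(i)>y(i+1)$ and $\chi_i=0$. The argument for a negative cell is
  symmetric.
\end{proof}

Let $c$ be the cell of $y(i+1)$. The \emph{weight} of step $i$ is
$$
w_i=
\begin{cases}
  0 & \text{if $y(i)$ also lies in $c$ and $\chi_i=0$,}\\
  \chi_i+p_c-1 & \text{otherwise.}
\end{cases}
$$
We always have $0\le w_i\le P$, and $w_i<2$ if $c$ is ordinary. The
weights are determined by the scales, the bits and the offsets; they do
not depend on the sets $X_c$.

\begin{prop}\label{prop:weights}
  We have $\EE[w_1+\cdots+w_{k-1}]\le(3/4+3\eps)k$.
\end{prop}
\begin{proof}
  Fix $i$, and let $j=\sigma^{-1}(i)$ and $j'=\sigma^{-1}(i+1)$.
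  Condition on the scale $\tau$ of the segment that labels $j'$, and let
  $\ell=\Lambda^\tau$. This determines the parent $Q$ of $j'$, and which
  of the following four cases occurs.
  \begin{itemize}
  \item \emph{$Q$ is irregular.} Here we only use $w_i\le P$. The scale
    is uniform, and distinct steps have distinct indices $j'$. By
    Lemma~\ref{lem:regular}, this case contributes at most
    $P\eps^2k=\eps k$ to the expected sum of all the weights.

  \item \emph{$Q$ is regular and $j\notin Q$.} Then $y(i)$ and $y(i+1)$
    lie in different cells. The smaller of these two letters is
    $u(\min\{j,j'\})$, and by~\eqref{eq:bit} the value of $\chi_i$ is
    decided by the bit of its segment. That bit is uniform and
    independent of $\tau$. By Lemma~\ref{lem:spacing},
    $$
    \EE[w_i\mid\tau]\le\frac12+\frac54-1=\frac34.
    $$

  \item \emph{$Q$ is regular, $j\in Q$ and $|j-j'|\le\ell$.} The
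    endpoints of the chunks of $Q$ form at most $2P$ classes modulo $r$,
    each of which is uniformly distributed. So $j$ and $j'$ lie in
    different chunks with probability at most $2P\ell/r=\eps/2$, and in
    that event $w_i<2$. If they lie in the same chunk, then
    Lemma~\ref{lem:samecell} shows that $w_i=p_{c(j')}$ when $c(j')$ has
    the sign of step $i$, and that $w_i=0$ otherwise. By
    Lemma~\ref{lem:spacing},
    $$
    \EE[w_i\mid\tau]\le\frac34+\eps.
    $$

  \item \emph{$Q$ is regular, $j\in Q$ and $|j-j'|>\ell$.} Then
    $\Lambda^\tau<|j-j'|<\Lambda^{\tau+1}$, which holds for at most one
    value of $\tau$. Since $w_i<2$, this case contributes at most
    $2/J\le\eps$ to $\EE w_i$.
  \end{itemize}
  The second and third cases together contribute at most $3/4+\eps$ to
  $\EE w_i$. Summing over $i$ completes the proof.
\end{proof}

\subsection{The number of columns}

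Cut $y$ into $k/K$ consecutive factors of length $K$, called
\emph{windows}. Let $I=(h,h+K]$ be the set of positions of a window.
Given an integer $t\ge0$, we embed the window greedily after column $t$.
That is, $t_{h+1}$ is the first column after $t$ that contains $y(h+1)$,
and, for $h<i<h+K$, we let $t_{i+1}$ be the first column with
$t_{i+1}\ge t_i+\chi_i$ that contains $y(i+1)$. By the definition of
$\chi_i$, the window is then a subword of the concatenation of columns
$t+1,\dots,t_{h+K}$. Put
$$
W_I(t)=t_{h+K}-t\qquad\text{and}\qquad W_I=\max_{t\ge0}W_I(t).
$$
Every $P$th column contains all the letters, so each letter advances us
by at most $P$ columns and $W_I\le PK$. Moreover, $W_I(t)$ depends only
on $t$ modulo $PK$. By embedding the windows one after another we see
that
\begin{equation}\label{eq:subword}
  y\text{ is a subword of }x_T\quad\text{whenever}\quad T\ge\sum_IW_I.
\end{equation}

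\begin{prop}\label{prop:columns}
  We have $\EE\sum_IW_I\le(3/4+5\eps)k$.
\end{prop}
\begin{proof}
  Condition on the scales, the bits and the offsets. Then $y$ and the
  weights are fixed, and only the sets $X_c$ are random. Fix a window
  $I=(h,h+K]$ and a starting column $t$. We reveal whether a column
  belongs to $X_c$ only when the greedy procedure examines it. All the
  examined columns lie in $(t,t+PK]$, so they are distinct modulo $PK$.

  We claim that, for $h<i<h+K$, the conditional expectation of
  $t_{i+1}-t_i$, given what was revealed while placing
  $y(h+1),\dots,y(i)$, is at most $w_i$. Let $c$ be the cell of
  $y(i+1)$. If $y(i)$ lies in $c$ and $\chi_i=0$, then $t_{i+1}=t_i$ and
  the claim holds.

  In the remaining cases we check that no column from $t_i+\chi_i$
  onwards has yet been examined for $c$. No column beyond $t_i$ has been
  examined for any cell, which settles the case $\chi_i=1$. Suppose that
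  $\chi_i=0$ and that $y(i)$ is not in $c$. If column $t_i$ had been
  examined for $c$, then some letter $y(i')$ of $c$, with $h<i'<i$,
  would have been placed in column $t_i$. All the steps from $i'$ to $i$
  would then stay in this column, and so $y(i')\prec y(i)\prec y(i+1)$.
  This is impossible, since $c$ is an interval of $\prec$.

  If $c$ is ordinary, then each examination therefore succeeds with
  conditional probability at least $1/p_c$, and the expected number of
  failures is at most $p_c-1$. If $c$ is spare, then there are at most
  $P-1=p_c-1$ failures. The advance $t_{i+1}-t_i$ is $\chi_i$ plus the
  number of failures, which proves the claim.

  Let $w_I=\sum_{h<i<h+K}w_i$. Each of the $K$ advances, including the
  first, lies in $[0,P]$. By the claim and Azuma's inequality,
  $$
  \PP\bigl(W_I(t)>P+w_I+\eps K\bigr)\le\exp\bigl(-K/(2P^4)\bigr).
  $$
  Take a union bound over the $PK$ residues of $t$. Since $W_I\le PK$,
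  the conditional expectation of $W_I$ is at most
  $$
  P+w_I+\eps K+P^2K^2\exp\bigl(-K/(2P^4)\bigr)\le w_I+2\eps K,
  $$
  by~\eqref{eq:K}. Now sum over the $k/K$ windows and apply
  Proposition~\ref{prop:weights}.
\end{proof}

\section{The superpattern theorem}\label{sec:theorem}

Proposition~\ref{prop:columns} concerns one permutation and a random
host. To deal with all permutations at once we use the fact that a
window involves at most $K$ segments. It is then enough to find a fixed
sequence of segments in which any $K$ of them, when shifted together,
behave like independent random segments. For $f\in\Seg$, let $\mu(f)>0$
be the probability that a random segment equals $f$.

\begin{lemma}\label{lem:shift}
  Let $m$ be sufficiently large and let $Z=\lceil\sqrt m\rceil$. There
  is a sequence $e_1,\dots,e_{m+Z}$ in $\Seg$ with the following two
  properties.
  \begin{enumerate}
  \item For all $q\le K$, all $1\le n_1<\cdots<n_q\le m$ and all
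    $f_1,\dots,f_q\in\Seg$, the proportion of $z\in[Z]$ such that
    $$
    (e_{n_1+z},\dots,e_{n_q+z})=(f_1,\dots,f_q)
    $$
    is at most $(1+\eps)\mu(f_1)\cdots\mu(f_q)$.
  \item Each $f\in\Seg$ occurs at most $(1+\eps)\mu(f)(m+Z)$ times in
    the sequence.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Choose the $e_n$ independently with distribution $\mu$. By the law of
  large numbers, the second property holds with probability tending to
  one.

  The proportion in the first property has expectation
  $\mu(f_1)\cdots\mu(f_q)$. It depends on at most $KZ$ of the $e_n$, and
  changing one of them changes it by at most $K/Z$. Let
  $\lambda=\eps\,(\min_f\mu(f))^K$, a positive constant. By McDiarmid's
  inequality, the required bound fails with probability at most
  $\exp(-2\lambda^2Z/K^3)$. There are at most $K(m|\Seg|)^K$ bounds to
  satisfy, so they all hold with probability tending to one.
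\end{proof}

\begin{theorem}[The superpattern theorem]\label{thm:main}
  We have
  $$
  \limsup_{k\to\infty}\frac{L_k}{k^2}\le\frac{843}{2744}.
  $$
\end{theorem}
\begin{proof}
  Let $k$ be a large multiple of $K$, and let $m=k/B$. Take segments
  $e_1,\dots,e_{m+Z}$ as in Lemma~\ref{lem:shift}. Let $s$ be their
  assignment of signs, and let $x=x_T$ be their host word, where
  $$
  T=\bigl\lfloor(1+\eps)(3/4+5\eps)k\bigr\rfloor.
  $$
  We shall prove that $\gamma_s(x)$ is a $k$-superpattern.

  Let $\sigma\in\Sym_k$. For a shift $z\in[Z]$, label $\sigma$ as in
  Section~\ref{sec:labeling}, but use the segment $e_{n+z}$ for the
  $n$th block. Consider a window $I$, and let $n_1<\cdots<n_q$ be the
  numbers of the blocks that meet $\sigma^{-1}(I)$; here $q\le K$. The
  cells of the letters in this window, and the sets $X_c$ of those
  cells, are determined by the offsets and by
  $e_{n_1+z},\dots,e_{n_q+z}$. By~\eqref{eq:bit}, so is the order
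  $\prec$ on these letters. Consequently, the expectation of $W_I$ over
  the offsets equals
  $$
  F_I(e_{n_1+z},\dots,e_{n_q+z}),
  $$
  where $F_I:\Seg^q\to[0,\infty)$ depends on $\sigma$ and $I$ but not on
  $z$. The mean of $F_I$ under the product measure $\mu^q$ is the
  quantity $\EE W_I$ of Section~\ref{sec:embedding}.

  By the first property in Lemma~\ref{lem:shift} and
  Proposition~\ref{prop:columns}, the average of $\sum_IW_I$ over the
  shift and the offsets is at most $(1+\eps)(3/4+5\eps)k$. Since
  $\sum_IW_I$ is an integer, it is at most $T$ for some shift and some
  offsets. By~\eqref{eq:subword} the corresponding transposed word is a
  subword of $x$, and Lemma~\ref{lem:transport} gives
  $\sigma\le\gamma_s(x)$.

  It remains to bound the length of $x$. The columns repeat with period
  $PK$. By the second property in Lemma~\ref{lem:shift} and
  Lemma~\ref{lem:size},
  $$
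  L_k\le|x|\le\Bigl(\frac{T}{PK}+1\Bigr)\sum_{n=1}^{m+Z}N(e_n)
  \le(T+PK)(1+\eps)(m+Z)B\rho.
  $$
  For fixed $P$ we have $(m+Z)B=(1+o(1))k$. Since $L_k$ is weakly
  increasing, the restriction to multiples of $K$ is immaterial, and
  $$
  \limsup_{k\to\infty}\frac{L_k}{k^2}
  \le(1+\eps)^2\Bigl(\frac34+5\eps\Bigr)\rho.
  $$
  As $P\to\infty$ the right-hand side tends to
  $\frac34\cdot\frac12\cdot\frac{281}{343}=\frac{843}{2744}$.
\end{proof}

\begin{corollary}
  For all sufficiently large $k$ there is a $k$-superpattern of length
  less than $0.3073k^2$. In particular, $L_k$ is not asymptotic to
  $k^2/2$.
\end{corollary}

\section{Future directions}\label{sec:future}

We have no reason to believe that the constant in
Theorem~\ref{thm:main} is optimal. Two requirements shaped the profile
$p$. The inequality $G(\varphi(a))\le3a$ pays for the steps that stay
inside a cell, and the inequality $G(1)\le5/4$ pays for the steps
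between cells. The second one is why $p$ is constant beyond
$\varphi(3/10)$. Without it we could take $p(\varphi(a))=3/\varphi'(a)$
for all $a<1/2$, and the computation in Lemma~\ref{lem:profile} would
suggest the constant $7/24$. A cheaper way of moving between cells of
different spacings could therefore improve our bound, though by itself
it would not reach the constant $1/4$ that is known~\cite{EELW} to
suffice for almost all patterns.

\begin{openproblem}
  Is $L_k\le(1/4+o(1))k^2$?
\end{openproblem}

Our proof is purely asymptotic. The constants $B$ and $K$ grow very
quickly with $P$, and it would be interesting to have a simple explicit
family of superpatterns of comparable length. Finally, the following
basic question appears to be open.

\begin{openproblem}
  Does $L_k/k^2$ converge as $k\to\infty$?
\end{openproblem}

\end{document}
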